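\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Reading the spectra of symmetric powers off the Weisfeiler-Lehman colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-th symmetric power of a graph describes $k$ identical particles that move along its edges and never share a vertex. Alzaga, Iglesias and Pignol proved that graphs not distinguished by the $2k$-dimensional Weisfeiler-Lehman algorithm have cospectral $k$-th symmetric powers. Consequently, no fixed $k$ makes this spectrum a complete invariant.

We give a proof of their theorem that consists of two counting identities and a one-line induction. It expresses the number of closed walks in the symmetric power as an explicit sum over the Weisfeiler-Lehman colors of the graph. It deals with one graph at a time, and it needs no quotient graphs, no coherent configurations and no stabilization of the coloring. The same argument covers the cartesian powers.
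\end{abstract}

\section{Introduction}

The spectrum of a graph records how many closed walks of each length a single particle can make on it. Many non-isomorphic graphs agree in these numbers, and one may hope to tell them apart by releasing several particles at once.

Audenaert, Godsil, Royle and Rudolph \cite{AGRR} studied this idea through the $k$-th symmetric power $G^{\{k\}}$ of a graph $G$. Its vertices are the possible sets of positions of $k$ particles, and a step moves one particle to a free neighboring vertex. They showed that strongly regular graphs with equal parameters have cospectral symmetric squares. The spectrum of the symmetric cube, however, separated all the graphs they tested. This raised the question of whether some fixed $k$ separates all graphs.

The answer comes from a comparison with the Weisfeiler-Lehman (WL) algorithm. In dimension $d$, this algorithm colors each $d$-tuple of vertices by the pattern of equalities and adjacencies among its entries. It then recolors each tuple, round after round, according to the colors that appear when one entry is replaced. The subject of this paper is the following theorem of Alzaga, Iglesias and Pignol \cite{AIP}.

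\begin{thm} \label{main}
Let $k \geq 1$, and let $G$ and $H$ be graphs that the $2k$-dimensional WL algorithm does not distinguish. Then $G^{\{k\}}$ and $H^{\{k\}}$ have the same spectrum.
\end{thm}

By the construction of Cai, F\"urer and Immerman \cite{CFI}, there is a constant $\gamma>0$ such that, for every large $n$, some pair of non-isomorphic $n$-vertex graphs is not distinguished in any dimension $d \leq \gamma n$. As observed in \cite{AIP}, Theorem \ref{main} then gives

\begin{thm} \label{corollary}
For every large $n$ there are two non-isomorphic $n$-vertex graphs whose $k$-th symmetric powers are cospectral for all $k \leq \gamma n/2$.
\end{thm}

The proof of Theorem \ref{main} in \cite{AIP} first treats labelled particles, by an induction on the cartesian power that is then repeated for tuples of distinct vertices. It passes to the symmetric power through path lifting and a trace formula for quotient graphs. The two graphs are compared by means of a permutation of the $2k$-tuples that respects the colors of all rounds at once, obtained from the stabilization of the algorithm.

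Barghi and Ponomarenko \cite{BP} found non-isomorphic graphs with cospectral symmetric powers by another route, the theory of multidimensional extensions of coherent configurations, and Smith \cite{Smith} adapted their method to bosons. Dawar, Severini and Zapata \cite{DSZ} reproved the case $k=1$ in counting logic, quoting \cite{AIP} for general $k$. Gai, Du, Zhang, Maron and Wang \cite[Theorem 3.25]{Gai} showed that a local variant of the algorithm already determines an iterated spectral refinement on $G^{\{k\}}$. We have not compared the details of their proof with ours; the refinement it concerns is not needed here.

Our proof keeps one idea from \cite{AIP}: when $k$ entries of a $2k$-tuple move and the other $k$ stay fixed, one round of the algorithm accounts for one step of a walk. Two observations make the rest of that proof unnecessary. First, a tuple can serve as a mere name for the set of its entries. Both the legality of a move and the equality of two named sets are visible in the initial colors, so walks can be counted in $G^{\{k\}}$ itself and nothing has to be lifted. Second, the recursion that counts walks can be run on the colors, without reference to a graph. This is a familiar device from the comparison of graph neural networks with the WL algorithm \cite{Morris,Xu}. Here it yields a formula for the traces in terms of the colors, so the tuples of two graphs never have to be matched.

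Section \ref{powers} defines the powers of a graph and proves the two counting identities. Section \ref{WL} recalls the algorithm, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{labelled}, on which nothing else depends, recovers the companion results of \cite{AIP} for labelled particles.

\section{Powers of graphs}
\label{powers}

Graphs are finite, simple and undirected, and $u \sim v$ means that $u$ and $v$ are adjacent. We write $A_G$ for the adjacency matrix of $G$. By Newton's identities, $G$ and $H$ are cospectral if and only if $\Tr A_G^r = \Tr A_H^r$ for all $r \geq 0$.

Let $V$ be the vertex set of $G$. For a tuple $z$ of vertices and $m \in V$, let $zm$ be the tuple $z$ with $m$ appended, and let $z[t \to m]$ be the tuple $z$ with its $t$-th entry replaced by $m$.

The \emph{$k$-th symmetric power} $G^{\{k\}}$ is the graph on the $k$-subsets of $V$ in which $X \sim Y$ when the symmetric difference of $X$ and $Y$ is an edge of $G$. The \emph{cartesian power} $G^k$ is the graph on $V^k$ in which the neighbors of $x$ are the tuples $x[t \to m]$ with $m \sim x_t$. The \emph{restricted power} $G^{(k)}$ is the subgraph of $G^k$ induced by the tuples with distinct entries. The last two appear only in Section \ref{labelled}.

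A tuple $z=(x_1,\dots,x_k,y_1,\dots,y_k) \in V^{2k}$ names the two sets $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$. For $r \geq 0$, $1 \leq t \leq k$ and $m \in V$, put
\begin{align*}
N_r(z) &=
\begin{cases}
A_{G^{\{k\}}}^r(X,Y) & \text{if } |X|=|Y|=k,\\
0 & \text{otherwise,}
\end{cases}
\\
e_t(zm) &=
\begin{cases}
1 & \text{if } x_1,\dots,x_k,m \text{ are distinct and } x_t \sim m,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
Thus $N_r$ counts walks from $X$ to $Y$, and $e_t$ says whether the particle at $x_t$ may move to $m$. In particular, $N_0(z)$ is $1$ if $X$ and $Y$ are the same $k$-set, and $0$ otherwise.

\begin{prop} \label{counting}
For all $r \geq 0$ and $z \in V^{2k}$,
\begin{equation} \label{step}
N_{r+1}(z) = \sum_{m \in V} \sum_{t=1}^{k} e_t(zm)\, N_r(z[t \to m]).
\end{equation}
Moreover,
\begin{equation} \label{trace}
(k!)^2 \Tr A_{G^{\{k\}}}^r = \sum_{z \in V^{2k}} N_0(z)\, N_r(z).
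\end{equation}
\end{prop}

\noindent\textit{Proof:}
If $|X|<k$ or $|Y|<k$, both sides of (\ref{step}) vanish. Otherwise, the sets $(X \setminus \{x_t\}) \cup \{m\}$ with $e_t(zm)=1$ are the neighbors of $X$, each listed once, and (\ref{step}) sorts the walks from $X$ to $Y$ by their first step. For (\ref{trace}), note that each $k$-set $X$ occurs as $X=Y$ for exactly $(k!)^2$ tuples $z$. \qed

\section{The Weisfeiler-Lehman algorithm}
\label{WL}

We use the version of the algorithm given in \cite{AIP}. The \emph{type} $\tp(z)$ of a tuple $z$ records, for each pair of positions $i,j$, whether $z_i=z_j$ and whether $z_i \sim z_j$. In dimension $2k$, the \emph{color} of $z \in V^{2k}$ in round $1$ is $W^1(z)=\tp(z)$. Its color in round $r+1$ is the multiset
\begin{equation} \label{refine}
W^{r+1}(z) = \Bigl\{\!\!\Bigl\{ \bigl(\tp(zm),\, W^r(z[1 \to m]), \dots, W^r(z[2k \to m])\bigr) \;:\; m \in V \Bigr\}\!\!\Bigr\}.
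\end{equation}
Colors are formal objects built from types, so the same color may occur in different graphs.

A color $c=W^r(z)$ determines $\tp(z)$: for $r>1$, take any of the types $\tp(zm)$ listed in $c$ and forget its last position. We denote this type by $\tp(c)$.

Let $M_G^r$ be the multiset of the colors $W^r(z)$, $z \in V^{2k}$. The algorithm \emph{does not distinguish} $G$ from $H$ if $M_G^r=M_H^r$ for all $r \geq 1$. Sums over a multiset are taken with multiplicity.

\section{Proof of Theorem \ref{main}}
\label{proof}

We prove the theorem in the following explicit form.

\begin{thm} \label{formula}
Fix $k \geq 1$. There are integer-valued functions $f_0,f_1,\dots$ of the colors, independent of the graph, such that for every graph $G$ and every $r \geq 0$,
\begin{equation} \label{result}
(k!)^2 \Tr A_{G^{\{k\}}}^r = \sum_{c \in M_G^{r+1}} f_0(\tp(c))\, f_r(c).
\end{equation}
\end{thm}

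\noindent\textit{Proof:}
The numbers $N_0(z)$ and $e_t(zm)$ are defined by equalities and adjacencies among entries, so they depend only on the types of $z$ and $zm$. Write $N_0(z)=f_0(\tp(z))$, and regard $e_t$ as a function of the type. For a color $c$ of round $r+2$, define recursively
$$
f_{r+1}(c) = \sum_{(\tau,c_1,\dots,c_{2k}) \in c} \; \sum_{t=1}^{k} e_t(\tau)\, f_r(c_t).
$$
We claim that $f_r(W^{r+1}(z))=N_r(z)$ for all $z$. For $r=0$ this is the definition of $f_0$. If it holds for $r$, then by (\ref{refine}) and (\ref{step}),
$$
f_{r+1}(W^{r+2}(z)) = \sum_{m \in V} \sum_{t=1}^{k} e_t(zm)\, N_r(z[t \to m]) = N_{r+1}(z).
$$
Substituting the claim into (\ref{trace}) gives (\ref{result}). \qed

\medskip

If the algorithm does not distinguish $G$ from $H$, the right side of (\ref{result}) is the same for both graphs. Hence $\Tr A_{G^{\{k\}}}^r = \Tr A_{H^{\{k\}}}^r$ for all $r \geq 0$, which proves Theorem \ref{main}.

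\section{Spectra of $k$-th powers}
\label{labelled}

The corresponding results of \cite{AIP} for labelled particles require only a change of $N_r$ and $e_t$.

\begin{thm} \label{cartesian}
Under the hypothesis of Theorem \ref{main}, the graphs $G^k$ and $H^k$ are cospectral, and so are $G^{(k)}$ and $H^{(k)}$.
\end{thm}

\noindent\textit{Proof:}
Write $z=(x,y)$ with $x,y \in V^k$. For the cartesian power, let $N_r(z)=A_{G^k}^r(x,y)$, and let $e_t(zm)$ be $1$ if $x_t \sim m$ and $0$ otherwise. For the restricted power, let $N_r(z)=A_{G^{(k)}}^r(x,y)$ if both $x$ and $y$ have distinct entries and $N_r(z)=0$ otherwise, and keep the $e_t$ of Section \ref{powers}.

In both cases (\ref{step}) holds, by sorting walks according to their first step, and $\sum_z N_0(z)N_r(z)$ is the trace of the $r$-th power of the adjacency matrix. Again $N_0$ and $e_t$ depend only on types. The proof of Theorem \ref{formula} used nothing else, so it gives (\ref{result}) for these graphs, with $1$ in place of $(k!)^2$. The traces therefore agree for $G$ and $H$. \qed

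\end{document}
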